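\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Products of linear forms in exponentials]
{Products of linear forms in values of the exponential function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $s\ge2$, we consider $s$ linear forms in $s$ variables whose
coefficients are the sums of the series for $e^{1/m}$ over the residue
classes modulo $s$. We show that the smallest values of their product
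at integer points have the exact order
$(\log\log|x|/\log|x|)^{s(s-1)/2}$, and we compute the best constant.
For $s\ge3$, this gives product inequalities with a logarithmic loss,
of the kind suggested by Roy. The proof uses approximations to the
exponential function with prescribed gaps. These are nearly optimal
over the adeles and realize all relative sizes of the linear forms.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Euler's continued fraction tells us exactly how well $e$ can be
approximated by rational numbers. Davis \cite{Da} deduced from it that
\begin{equation}\label{eq:davis}
 \liminf_{q\to\infty}\ \min_{p\in\bZ}\ q\,|qe-p|\,
 \frac{\log q}{\log\log q}=\frac12,
\end{equation}
and there are similar formulas for the numbers $e^{2/m}$. Roy
\cite{Ro} links this behaviour to the divergence of the series for
$e^{2/m}$ at every prime. He proves that Hermite's approximations are
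optimal up to logarithmic factors once all places of convergence are
taken into account, and he expects this to be part of a wider
phenomenon. In particular, he suggests that a power of $\log|x_1|$
could replace the right hand side in Baker's inequality \cite{Ba}
\begin{equation}\label{eq:baker}
 |x_1|\,|x_1e^{\alpha_2}-x_2|\cdots|x_1e^{\alpha_s}-x_s|
 \ge c_\epsilon|x_1|^{-\epsilon},
\end{equation}
where $\alpha_2,\dots,\alpha_s$ are distinct non-zero rational numbers.

The difficulty with such a product, when $s\ge3$, is that its small
factors may have arbitrary relative sizes, while Hermite's
approximations make them all of roughly the same size. The known
refinements of \eqref{eq:baker} have $\epsilon$ of order
$(\log\log|x_1|)^{-1/2}$ (see \cite{Ma,ELM}). Schmidt's Subspace
Theorem for algebraic coefficients also loses a factor
$|x|^{\epsilon}$, and the recent theorems of Roth type for values of
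$E$-functions \cite{FR} and for $\pi$ \cite{OA} do not reach the
logarithmic scale either. On the other hand, almost every product of
$s$ real linear forms in $s$ variables is at least
$(\log|x|)^{1-s-\epsilon}$ in absolute value at all large integer
points \cite{Sk}. Apart from norm forms, we know of no explicit
classical example with a logarithmic lower bound when $s\ge3$.

We show here that the exponential function provides such examples in
every dimension, and that their extremal behaviour can be determined
as precisely as in \eqref{eq:davis}. Fix $s\ge2$, and put
$J=\bZ/s\bZ$ and $g=s(s-1)/2$. For $j\in J$, let
\[
 f_j(z)=\sum_{n\equiv j\ (\mathrm{mod}\ s)}\frac{z^n}{n!}
       =\frac1s\sum_{\omega^s=1}\omega^{-j}e^{\omega z}.
\]
Given a non-zero number $\alpha$, we define, for $x=(x_k)_{k\in J}$,
\[
 L_j(x)=\sum_{k\in J}f_{j-k}(\alpha)\,x_k,
 \qquad
 F(x)=\prod_{j\in J}L_j(x),
 \qquad
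 |x|=\max_k|x_k|.
\]
The matrix of these forms is $\exp(\alpha C)$, where $C$ is the matrix
of a cyclic permutation, so its determinant is $1$. If $\alpha$ is
algebraic, the Lindemann--Weierstrass theorem shows that no $L_j$
vanishes at a non-zero algebraic point.

\begin{theorem}\label{thm:exact}
Let $\alpha=1/m$ where $m$ is a positive integer. Then
\[
 \liminf_{\substack{x\in\bZ^s\\ |x|\to\infty}}\
 |F(x)|\Big(\frac{\log|x|}{\log\log|x|}\Big)^{g}
 =\frac{1}{m^g\,\Gamma_s},
 \quad\text{where}\quad
 \Gamma_s=\frac{s^{s/2}}{(s-1)^{g}}\prod_{k=1}^{s-1}k^k.
\]
\end{theorem}

For $s=m=2$, we have $4eF(x)=q^2e^2-p^2$ with $q=x_0+x_1$ and
$p=x_0-x_1$. The theorem then amounts to \eqref{eq:davis} for $p$ and
$q$ of the same parity. For $s=3$ and $m=1$, the coefficients are
\[
 f_j(1)=\frac13\Big(e+\frac{2}{\sqrt e}
        \cos\Big(\frac{\sqrt3}{2}-\frac{2\pi j}{3}\Big)\Big),
\]
the exponent is $3$, and the lower limit is $2/(3\sqrt3)$. In general,
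since $|L_0(x)|\le e|x|$, we obtain an inequality of the shape proposed
by Roy:
\[
 |x|\,|L_1(x)|\cdots|L_{s-1}(x)|\ge c\,(\log|x|)^{-g}
 \qquad(x\in\bZ^s,\ |x|\ge2).
\]
For $s\ge3$, the exact exponent $g$ is larger than the exponent $s-1$
of the metric theory.

Roy's criterion by $p$-adic divergence also carries over. The relevant
series are those for $e^{(\omega-\omega')\alpha}$ with distinct $s$-th
roots of unity $\omega,\omega'$. For $\alpha$ in a number field $K$,
they all diverge at every ultrametric place exactly when each place $v$
of $K$ above a prime $p$ satisfies
\begin{equation}\label{eq:div}
 |\alpha|_v\ge p^{-1/(p-1)}\ \text{ if } p\nmid s,
 \qquad
 |\alpha|_v\ge1\ \text{ if } p\mid s.
\end{equation}
The next result extends \cite[Proposition 1.1]{Ro} to all dimensions,
with an unspecified exponent.

\begin{theorem}\label{thm:general}
Let $K\subset\bC$ be $\bQ$ or an imaginary quadratic field, and let
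$\alpha\in K^\times$. There is a constant $\kappa>0$ such that each
$x\in\cO_K^s$ with $|x|$ large enough satisfies
\[
 |F(x)|\ge|x|^{-\kappa/\log\log|x|}.
\]
If \eqref{eq:div} holds at all ultrametric places, then, in fact,
$|F(x)|\ge(\log|x|)^{-\kappa}$ for these $x$.
\end{theorem}

On suitable congruence classes there is no loss at all, and $F$ behaves
like a norm form.

\begin{theorem}\label{thm:cong}
Let $\alpha=1/m$ with an integer $m\ge2$, and let $x\in\bZ^s$. If each
coordinate of $x$ is at distance at least $\rho>0$ from $m\bZ$, then
\[
 |F(x)|\ge\exp(-m^{-s})\,(\rho/s)^s.
\]
\end{theorem}

For example, when $\alpha=1/2$, the form $F$ is bounded away from zero
at the points with odd coordinates. This may be compared with the
conjecture of Cassels and Swinnerton-Dyer \cite{CSD}, according to
which, for $s\ge3$, only multiples of rational forms can be bounded
away from zero on all of $\bZ^s\setminus\{0\}$.

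\begin{cor}\label{cor:orbit}
For $m\ge2$, the orbit of the lattice $\exp(C/m)\bZ^s$ under the
positive diagonal group is neither bounded nor dense in
$\SL_s(\bR)/\SL_s(\bZ)$.
\end{cor}

Unlike the lattices behind the irregular orbits of \cite{Sh,LS}, this
one has no non-zero point on a coordinate hyperplane.

Our linear forms are not those of \eqref{eq:baker}. Roy's suggestion
for Baker's own forms remains open, as does the corresponding question
for the single number $e^3$.

The series that we use are hypergeometric of type ${}_0F_{s-1}$. For a
single linear form in values of such series, estimates of exact order
are due to Korobov \cite{Ko} and Galochkin \cite{Ga}. The new point
here is to let all the parameters vary independently and to choose them
in terms of $x$, by minimizing a product of hook lengths.

Throughout, $\bN$ contains $0$. The letters $c$ and $\kappa$ denote
positive constants which depend only on $s$, $\alpha$ and $K$, and
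which may change from one occurrence to the next.

\section{Statement of the adelic result}
\label{sec:result}

\subsection{Minima of adelic convex bodies}
We use the conventions of \cite[\S2]{Ro}. Let $K$ be a number field of
degree $d$. For each place $v$, the absolute value $|\ |_v$ extends the
usual or the $p$-adic one on $\bQ$, and $d_v$ is the local degree. An
adelic convex body of $K^s$ is a product $\cC=\prod_v\cC_v$, where
$\cC_v$ is a balanced convex body of $K_v^s$ if $v\mid\infty$ and an
$\cO_v$-lattice otherwise, equal to $\cO_v^s$ for almost all $v$. Its
minimum $\lambda_i(\cC)$ is the least factor by which the Archimedean
components must be dilated for the product to contain $i$ linearly
independent points of $K^s$. Its volume $\mu(\cC)$ is taken for the
Lebesgue measure at the Archimedean places, with $\cO_v$ of measure $1$
at the others. We only need the lower bound in the adelic theorem of
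Minkowski \cite[Theorem 6]{Mc}, \cite[Theorem 6]{BV}:
\begin{equation}\label{eq:mink}
 \big(\lambda_1(\cC)\cdots\lambda_s(\cC)\big)^d\mu(\cC)\ge c(K,s)>0.
\end{equation}

\subsection{Approximations with prescribed gaps}
For a Laurent series $G$, let $[G]_j$ be the sum of its terms whose
exponent is congruent to $j$ modulo $s$. Then $f_j=[e^z]_j$, and
\begin{equation}\label{eq:conv}
 [GG']_j=\sum_{k\in J}[G]_{j-k}[G']_k.
\end{equation}

Let $\cB$ be the set of families of integers $\ub=(b_j)_{j\in J}$ with
$b_j\equiv j \pmod s$. To $\ub\in\cB$, we attach
\begin{gather*}
 M=\bigcup_{j\in J}(b_j+s\bN),
 \qquad
 \chi=\frac1s\sum_{j\in J}b_j-\frac{s-1}{2},\\
 N=\max_{j\ne k}|b_j-b_k|,
 \qquad
 \sigma=\min_{j\neq k}|b_j-b_k|\ge1.
\end{gather*}
In combinatorial terms, $M$ is the abacus diagram of an $s$-core
partition \cite[\S2.7]{JK}. Choose an integer $n_0\le\min M$, and let
$S$ be the finite set of integers $k\ge n_0$ that are not in $M$. The
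sum $n_0+|S|$ does not depend on $n_0$, and counting in each residue
class shows that it equals $\chi$. With $\theta=z\,d/dz$ and
$Q(T)=\prod_{k\in S}(T-k)$, we define
\begin{equation}\label{eq:R}
 R_\ub(z)=Q(\theta)\big(z^{n_0}e^z\big)
 =\sum_{n\ge n_0}\frac{Q(n)}{(n-n_0)!}\,z^n
 =\sum_{n\in M}c_nz^n.
\end{equation}
After cancellation, we find
\begin{equation}\label{eq:cn}
 c_n=\prod_{k\notin M,\ k>n}(n-k)\Big/\prod_{k\in M,\ k<n}(n-k)
 \qquad(n\in M).
\end{equation}
So $R_\ub$ does not depend on $n_0$. Since
$\theta(z^ie^z)=(iz^i+z^{i+1})e^z$, we have
\[
 R_\ub(z)=P_\ub(z)e^z,
\]
where $P_\ub$ is the sum of $z^\chi$ and of an integer combination of
the $z^i$ with $\min M\le i<\chi$. For $s=2$, these polynomials give
the diagonal Pad\'e approximants to $e^{2z}$.

For $\alpha\neq0$, we form the point and the numbers
\[
 a_\ub=\alpha^{-\chi}\big([P_\ub]_k(\alpha)\big)_{k\in J},
 \qquad
 \tau_j(\ub)=c_{b_j}\alpha^{b_j-\chi}\neq0\quad(j\in J).
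\]
The coordinates of $a_\ub$ are polynomials in $1/\alpha$ with integer
coefficients, of degree at most $N$. Their constant term is $1$ for the
index $k\equiv\chi$, and $0$ for the other indices. By \eqref{eq:conv},
\begin{equation}\label{eq:La}
 L_j(a_\ub)=\alpha^{-\chi}[R_\ub]_j(\alpha)
\end{equation}
in any completion where the series for $e^\alpha$ converges. The right
hand side is a series with first term $\tau_j(\ub)$.

For instance, let $s=3$, $\alpha=1$ and $\ub=(0,4,8)$. Taking $n_0=0$,
we get $S=\{1,2,5\}$, $P_\ub=z^3-5z^2+10z-10$ and $a_\ub=(-9,10,-5)$.
The three linear forms take the approximate values $-10.638$, $-0.2380$
and $0.003139$ at this point, and their first terms are $-10$, $-1/4$
and $1/320$.

\subsection{The adelic result}
Let $\alpha\in K^\times$. Let $E$ be the finite set of places of $K$ at
which the series for $e^\alpha$ converges, including the Archimedean
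ones. For $\ub\in\cB$, define $\cC_\ub=\prod_v\cC_{\ub,v}$ by
\[
 \cC_{\ub,v}=
 \begin{cases}
  \{x\in K_v^s\,;\ |L_j(x)|_v\le|\tau_j(\ub)|_v
    \text{ for all }j\in J\}&\text{if $v\in E$,}\\
  \cO_v^s&\text{otherwise.}
 \end{cases}
\]

\begin{theorem}\label{thm:adelic}
Suppose that $|\alpha|_v\ge1$ for each place $v\notin E$ which divides
$s$. Then, for each $\ub\in\cB$, we have
\[
 c^{-1}N^{-\kappa}\le\lambda_1(\cC_\ub)\le\cdots\le
 \lambda_s(\cC_\ub)\le cN^{\kappa}.
\]
\end{theorem}

This is the analogue of \cite[Corollary 2.4]{Ro} for the new family of
approximations. The difference is that the bodies $\cC_\ub$ have
arbitrary shape at a given Archimedean place. Indeed, Lemma
\ref{lem:choice} shows that every box of volume $1$ in the coordinates
$L_j$ agrees with one of them up to factors polynomial in $N$.

In Section \ref{sec:alg}, we show that the points $a_\ub$ can be
grouped into bases of determinant $\pm1$, and we express the
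$\tau_j(\ub)$ through hook lengths. Sections \ref{sec:arch} and
\ref{sec:ultra} contain the local estimates and the proof of Theorem
\ref{thm:adelic}. In Section \ref{sec:choice}, we select a basis
adapted to a given point $x$. This bounds $|F(x)|$ from below in terms
of the Vandermonde determinant of $\ub$, whose maximum is recalled in
Section \ref{sec:schur}. The results of the introduction follow in
Section \ref{sec:proofs}.

\section{Bases of approximations}
\label{sec:alg}

For $I\subseteq J$, let $\ub^I$ be obtained from $\ub$ by adding $s$ to
each $b_k$ with $k\in I$. This removes these $b_k$ from $M$ and
increases $\chi$ by $|I|$. So \eqref{eq:R} gives
\begin{equation}\label{eq:contig}
 R_{\ub^I}=\prod_{k\in I}(\theta-b_k)\,R_\ub .
\end{equation}
For $I=J$, the set $M$ is translated by $s$, and \eqref{eq:cn} shows
that $R_{\ub^J}=z^sR_\ub$. Comparing coefficients, we obtain
\begin{equation}\label{eq:rec}
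 c_n=c_{n+s}\prod_{k\in J}(n+s-b_k)\qquad(n\in M).
\end{equation}
From \eqref{eq:contig} and \eqref{eq:rec}, we deduce that
\begin{equation}\label{eq:tau}
 \frac{\tau_j(\ub^I)}{\tau_j(\ub)}=
 \begin{cases}
  \prod_{k\in I}(b_j-b_k)/\alpha&\text{if $j\notin I$,}\\[2pt]
  \prod_{k\notin I}\alpha/(b_j+s-b_k)&\text{if $j\in I$.}
 \end{cases}
\end{equation}
Moreover, \eqref{eq:La} becomes
\begin{equation}\label{eq:series}
 L_j(a_\ub)=\tau_j(\ub)\sum_{r=0}^\infty\frac{\alpha^{rs}}{A_{j,r}},
 \qquad
 A_{j,r}=\prod_{i=1}^r\prod_{k\in J}(b_j+is-b_k).
\end{equation}
All the integers that occur as factors in \eqref{eq:tau} and in
$A_{j,r}$ are non-zero.

To an ordering $j_1,\dots,j_s$ of $J$, we attach the sets
$I_i=\{j_1,\dots,j_i\}$ for $0\le i\le s$, with $I_0=\emptyset$.

\begin{lemma}\label{lem:det}
For each $\ub\in\cB$ and each ordering of $J$, the points
$a_{\ub^{I_0}},\dots,a_{\ub^{I_{s-1}}}$ have determinant $\pm1$.
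\end{lemma}

\begin{proof}
For $0\le i<s$, put $P_i=P_{\ub^{I_i}}$ and $R_i=R_{\ub^{I_i}}$. Let
$\Delta(z)=\det([P_i]_k)_{i,k}$ and
$w=\sum_{i=0}^{s-1}(\chi+i)=\sum_jb_j$. The term of highest degree of
$P_i$ is $z^{\chi+i}$, and these $s$ exponents are distinct modulo $s$.
So the term of highest degree of $\Delta$ is $\pm z^w$.

By \eqref{eq:conv} and $\det\exp(zC)=1$, we also have
$\Delta=\det([R_i]_j)_{i,j}$. Each $[R_i]_j$ has order at least $b_j$
at $z=0$, so $\Delta$ has order at least $w$. Thus $\Delta=\pm z^w$,
and the determinant of the points is $\alpha^{-w}\Delta(\alpha)=\pm1$.
\end{proof}

For $\alpha\in\bC^\times$ and $I\subseteq J$, we define
\[
 h(\ub)=\prod_{\substack{n\in M,\ k\notin M\\ n<k}}\frac{k-n}{|\alpha|},
 \qquad
 V_I=\prod_{\{j,k\}\subseteq I}\frac{|b_j-b_k|}{|\alpha|},
 \qquad
 V=V_J,
\]
where the second product runs over the subsets of $I$ with two
elements. When $|\alpha|=1$, the number $h(\ub)$ is the product of the
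hook lengths of the partition attached to $M$.

\begin{lemma}\label{lem:hook}
For $\alpha\in\bC^\times$, we have
\[
 |\tau_j(\ub)|=\frac{h(\ub)}{h(\ub^{\{j\}})}
 \qquad\text{and}\qquad
 \prod_{j\in J}|\tau_j(\ub)|=\frac1V.
\]
Moreover, if $b_j$ is the largest coordinate of $\ub$ and
$\nu=b_j-\chi$, then $|\tau_j(\ub)|\le|\alpha|^\nu/\nu!$.
\end{lemma}

\begin{proof}
For $n\in M$, the relation $n_0+|S|=\chi$ gives
\begin{equation}\label{eq:count}
 |\{k\in M\,;\,k<n\}|-|\{k\notin M\,;\,k>n\}|=n-\chi.
\end{equation}
Removing $n$ from $M$ creates the pairs $(k,n)$ with $k\in M$, $k<n$,
and destroys the pairs $(n,k)$ with $k\notin M$, $k>n$. By
\eqref{eq:cn} and \eqref{eq:count}, this divides $h$ by
$|c_n\alpha^{n-\chi}|$. Taking $n=b_j$ proves the first formula.

Since $h(\ub^J)=h(\ub)$, it follows that
$\prod_{i=1}^s|\tau_{j_i}(\ub^{I_{i-1}})|=1$ for any ordering of $J$.
By \eqref{eq:tau}, this is the second formula.

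Finally, if $b_j$ is largest, then all integers $k\ge b_j$ belong to
$M$. By \eqref{eq:cn} and \eqref{eq:count}, the number $1/c_{b_j}$ is
then a product of $\nu$ distinct positive integers.
\end{proof}

We have $\prod_j\tau_j(\ub)=\alpha^g\prod_jc_{b_j}$, and the case
$\alpha=1$ of the lemma gives the rational number $\prod_jc_{b_j}$ up
to sign. So, in any field of characteristic zero,
\begin{equation}\label{eq:prodtau}
 \prod_{j\in J}\tau_j(\ub)
 =\pm\prod_{\{j,k\}\subseteq J}\frac{\alpha}{b_j-b_k}.
\end{equation}

\section{Archimedean estimates}
\label{sec:arch}

In this section, $\alpha\in\bC^\times$.

\begin{lemma}\label{lem:arch}
For $\ub\in\cB$ and $j\in J$, we have
\[
 \Big|\frac{L_j(a_\ub)}{\tau_j(\ub)}\Big|\le\exp(|\alpha|^s/s)
 \qquad\text{and}\qquad
 \Big|\frac{L_j(a_\ub)}{\tau_j(\ub)}-1\Big|\le\frac c\sigma.
\]
\end{lemma}

\begin{proof}
The factors of $A_{j,r}$ with $k=j$ give $|A_{j,r}|\ge s^rr!$, so the
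first estimate follows from \eqref{eq:series}. For $k\neq j$, we have
\begin{equation}\label{eq:sigma}
 |b_j+s-b_k|\ge\max\{1,\sigma-s\}\ge\sigma/(s+1).
\end{equation}
Thus $|A_{j,r}|\ge s^rr!\,\sigma/(s+1)$ when $r\ge1$, and the second
estimate follows.
\end{proof}

\begin{lemma}\label{lem:basis}
Fix $\ub\in\cB$ and an ordering of $J$. For $1\le l\le s$, put
$D_l=|\tau_{j_l}(\ub^{I_{l-1}})|$. Then
\[
 |L_{j_l}(a_{\ub^{I_{i-1}}})|\le(1+c/\sigma)\,D_l
 \qquad(1\le i,l\le s).
\]
\end{lemma}

\begin{proof}
As in \eqref{eq:sigma}, the coordinates of any $\ub^I$ are at mutual
distance at least $\sigma/(s+1)$. So Lemma \ref{lem:arch} settles the
case $i=l$. If $i\ne l$, put $j=j_l$. By \eqref{eq:tau}, the ratio
$|\tau_j(\ub^{I_{i-1}})|/D_l$ equals
\[
 \prod_{i\le r<l}\frac{|\alpha|}{|b_j-b_{j_r}|}\quad\text{if $i<l$},
 \qquad
 \prod_{r\ge i}\frac{|\alpha|}{|b_j+s-b_{j_r}|}
 \prod_{r<l}\frac{|\alpha|}{|b_j-b_{j_r}|}\quad\text{if $i>l$}.
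\]
In both cases it is a non-empty product of at most $s$ factors, each at
most $(s+1)|\alpha|/\sigma$. So it is at most $c/\sigma$, and we
conclude by the first estimate of Lemma \ref{lem:arch}.
\end{proof}

\section{Ultrametric estimates}
\label{sec:ultra}

Let $\alpha\in K^\times$, let $v$ be a place of $K$ above a prime $p$,
and let $\delta=p^{-1/(p-1)}$. By Legendre's formula,
\begin{equation}\label{eq:fact}
 \delta^n\le|n!|_v\le p\max\{1,n\}\,\delta^n\qquad(n\in\bN).
\end{equation}
We write $|x|_v$ for the maximum norm of a point $x\in K_v^s$.

\begin{lemma}\label{lem:ultra}
Let $\ub\in\cB$.
\begin{itemize}
\item[(i)] If $|\alpha|_v\ge1$, then $|a_\ub|_v\le1$.
\item[(ii)] If $|\alpha|_v\ge\delta$ and $p\nmid s$, then
 $|a_\ub|_v\le(pN)^s$.
\item[(iii)] If $|\alpha|_v<\delta$, then
 $|L_j(a_\ub)|_v\le cN^s|\tau_j(\ub)|_v$ for each $j\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear, as the coordinates of $a_\ub$ lie in
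$\bZ[1/\alpha]$.

For (ii), take $n_0=\min M$. Then $S$ is the disjoint union of $s$
arithmetic progressions with difference $s$, each of length at most
$N$. As $p\nmid s$, a product of $n$ consecutive terms in such a
progression of integers is divisible by $n!$ in $\bZ_p$. So
\eqref{eq:fact} gives $|Q(n)|_v\le(pN)^s\delta^{|S|}$ for all
$n\in\bZ$. By \eqref{eq:R}, the coefficient of $z^{n_0+i}$ in
$P_\ub=R_\ub e^{-z}$ is
\[
 \frac1{i!}\sum_{l=0}^i(-1)^{i-l}\binom il Q(n_0+l).
\]
Its absolute value is at most $(pN)^s\delta^{|S|-i}$. In $a_\ub$, it is
multiplied by $\alpha^{i-|S|}$ with $i\le|S|$, and (ii) follows.

For (iii), we count the factors of $A_{j,r}$ that are divisible by
$p^e$. Let $u=\gcd(p^e,s)$. Only the $s/u$ indices $k$ with
$k\equiv j\pmod u$ contribute, and each of them contributes at most
$ru/p^e+1$ factors. So there are at most $rs/p^e+s$ such factors, and
none if $p^e>N+rs$. Summing over $e\ge1$, we get
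\[
 |A_{j,r}|_v\ge\delta^{rs}(N+rs)^{-s}.
\]
The term of index $r$ of the sum in \eqref{eq:series} is therefore at
most $(|\alpha|_v/\delta)^{rs}(N+rs)^s\le cN^s$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adelic}]
Fix an ordering of $J$, and let $a$ be one of the $s$ linearly
independent points $a_{\ub^{I}}$ of Lemma \ref{lem:det}. The
coordinates of $\ub^I$ differ by at most $N+s$. For $v\in E$,
\eqref{eq:tau} gives
$|\tau_j(\ub^I)|_v\le cN^{s-1}|\tau_j(\ub)|_v$. By Lemmas
\ref{lem:arch} and \ref{lem:ultra}, we thus have
\[
 |L_j(a)|_v\le cN^{2s}|\tau_j(\ub)|_v\qquad(v\in E,\ j\in J).
\]
For $v\notin E$, Lemma \ref{lem:ultra} and the hypothesis give
$|a|_v\le1$, except at the finitely many places with $|\alpha|_v<1$,
where they give $|a|_v\le cN^s$. After multiplication by a suitable
positive integer at most $cN^\kappa$, the $s$ points therefore belong
to all ultrametric components of $\cC_\ub$. This shows that
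$\lambda_s(\cC_\ub)\le cN^\kappa$.

The forms $L_j$ have determinant $1$ at each place of $E$, so
\eqref{eq:prodtau} yields
\[
 \mu(\cC_\ub)\le c\prod_{v\in E}\prod_{j\in J}|\tau_j(\ub)|_v^{d_v}
 \le cN^\kappa.
\]
The lower bound for $\lambda_1(\cC_\ub)$ now follows from
\eqref{eq:mink}.
\end{proof}

\section{Choice of the gaps}
\label{sec:choice}

We return to an arbitrary $\alpha\in\bC^\times$. The following lemma is
the key step.

\begin{lemma}\label{lem:choice}
Let $(t_j)_{j\in J}$ be real numbers with sum $0$. There exist
$\ub\in\cB$ and an ordering of $J$ such that
\begin{itemize}
\item[(i)] $V^{-1}\le|\tau_j(\ub)|\,e^{t_j}\le1$ for each $j\in J$;
\item[(ii)] $|\tau_{j_l}(\ub^{I_{l-1}})|\,e^{t_{j_l}}\le V_{I_l}^{1/l}$
 for $l=1,\dots,s$.
\end{itemize}
\end{lemma}

\begin{proof}
We define $\Psi\colon\cB\to\bR$ by
\[
 \Psi(\ub)=\log h(\ub)-\frac1s\sum_{j\in J}t_jb_j,
\]
and we first show that it has a minimum. The pairs $(n,k)$ that occur
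in $h(\ub)$ lie between $\min b_j$ and $\max b_j$, so there are at most
$N^2$ of them. They include those with $n=\min b_j+is$,
$k=\max b_j-i's$ and $1\le i,i'\le N/(4s)$, for which $k-n\ge N/2$.
For $N\ge2$, this gives
\[
 \Psi(\ub)\ge\Big\lfloor\frac N{4s}\Big\rfloor^2\log\frac N2
 -N^2\log\max\{1,|\alpha|\}-N\sum_j|t_j|,
\]
and the right hand side tends to infinity with $N$. Moreover,
$\Psi(\ub^J)=\Psi(\ub)$, and there are only finitely many $\ub$ with a
given $N$ up to translation by multiples of $s$. So $\Psi$ attains its
minimum at some $\ub$, which we fix.

Put $u_j=\log|\tau_j(\ub)|+t_j$. For $j\in I\subseteq J$, Lemma
\ref{lem:hook} and \eqref{eq:tau} give
\begin{equation}\label{eq:incr}
\begin{aligned}
 \Psi(\ub^{I\setminus\{j\}})-\Psi(\ub^I)
 &=\log|\tau_j(\ub^{I\setminus\{j\}})|+t_j\\
 &=u_j+\sum_{k\in I\setminus\{j\}}\log\frac{|b_j-b_k|}{|\alpha|}.
\end{aligned}
\end{equation}
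Adding the elements of $I$ one at a time and using the minimality of
$\Psi(\ub)$, we deduce that
\begin{equation}\label{eq:min}
 \sum_{j\in I}u_j+\log V_I=\Psi(\ub)-\Psi(\ub^I)\le0.
\end{equation}
In particular, each $u_j$ is at most $0$. Their sum is $-\log V$ by
Lemma \ref{lem:hook}, so (i) follows.

For a non-empty set $I$, the sum of \eqref{eq:incr} over $j\in I$ is
$\sum_{j\in I}u_j+2\log V_I$. By \eqref{eq:min}, this is at most
$\log V_I$. So there is an index $j\in I$ for which \eqref{eq:incr} is
at most $(\log V_I)/|I|$. We choose $j_s$ in this way for $I=J$, then
$j_{s-1}$ for $I=J\setminus\{j_s\}$, and so on. The resulting ordering
satisfies (ii).
\end{proof}

We now test a given point $x$ against the approximations at $-\alpha$.
Let $a_\ub^*$ and $L_j^*$ denote the points and the linear forms
obtained by replacing $\alpha$ with $-\alpha$. This replacement does
not affect $|\tau_j(\ub)|$, $h(\ub)$ or $V_I$. Applying \eqref{eq:conv}
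to $e^{-z}e^z=1$, we find
\begin{equation}\label{eq:pair}
 \langle y,x\rangle:=\sum_{k\in J}y_kx_{-k}
 =\sum_{j\in J}L_j^*(y)L_{-j}(x)
 \qquad(x,y\in\bC^s).
\end{equation}

\begin{proposition}\label{prop:key}
Let $x\in\bC^s\setminus\{0\}$ and $X=e^{|\alpha|}|x|$. Let $\epsilon>0$
satisfy $|F(x)|^{1/s}\le\epsilon\le X$. Then there exist $\ub\in\cB$
and $I\subseteq J$ such that, with $\nu=\max_jb_j-\chi$, we have
\begin{gather}
 \nu!\le|\alpha|^\nu\,VX/\epsilon,\label{eq:key1}\\
 |\langle a_\ub^*,x\rangle|\le s\exp(|\alpha|^s/s)\,\epsilon,
 \label{eq:key2}\\
 0<|\langle a^*_{\ub^I},x\rangle|
 \le\epsilon\Big(1+\frac c\sigma\Big)\big(V^{1/s}+cN^{(s-2)/2}\big).
 \label{eq:key3}
\end{gather}
\end{proposition}

\begin{proof}
Each $|L_j(x)|$ is at most $X$, and $|F(x)|\le\epsilon^s\le X^s$. By
continuity, there are real numbers $t_j$ with sum $0$ such that
\[
 |L_{-j}(x)|\le\epsilon e^{t_j}\le X\qquad(j\in J).
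\]
We choose $\ub$ and an ordering of $J$ as in Lemma \ref{lem:choice}.
For the index $j$ with $b_j$ largest, part (i) of that lemma and Lemma
\ref{lem:hook} give
$V^{-1}\le(|\alpha|^\nu/\nu!)(X/\epsilon)$, which is \eqref{eq:key1}.
The same part (i), together with \eqref{eq:pair} and Lemma
\ref{lem:arch}, gives \eqref{eq:key2}.

By Lemma \ref{lem:det}, there is an index $i$ such that
$\langle a^*_{\ub^{I}},x\rangle\neq0$ for $I=I_{i-1}$. Using
\eqref{eq:pair}, Lemma \ref{lem:basis} and Lemma \ref{lem:choice}\,(ii),
we obtain
\[
 |\langle a^*_{\ub^{I}},x\rangle|
 \le\Big(1+\frac c\sigma\Big)\sum_{l=1}^sD_l\,\epsilon e^{t_{j_l}}
 \le\epsilon\Big(1+\frac c\sigma\Big)\sum_{l=1}^sV_{I_l}^{1/l}.
\]
The last term of the sum is $V^{1/s}$. For $l<s$, we have
$V_{I_l}^{1/l}\le(N/|\alpha|)^{(l-1)/2}\le cN^{(s-2)/2}$. This proves
\eqref{eq:key3}.
\end{proof}

The numbers $\max_kb_k-b_j$ with $j\in J$ are non-negative, and their
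mean is $\nu-(s-1)/2$. So $N\le s\nu$ and $V\le(s\nu/|\alpha|)^g$.
Therefore, if $X/\epsilon\le e^T$, the inequality \eqref{eq:key1} gives
$\nu\log\nu\le T+c\nu$, and so
\begin{equation}\label{eq:nu}
 N/s\le\nu\le(1+o(1))\,\frac{T}{\log T}\qquad(T\to\infty).
\end{equation}

\section{Maximum of a Vandermonde determinant}
\label{sec:schur}

The constant $\Gamma_s$ comes from an extremal problem solved by Schur
\cite{Sc}. We recall the argument, which follows Stieltjes.

\begin{lemma}\label{lem:schur}
The maximum of $\prod_{j<k}|y_j-y_k|$ over the non-negative real
numbers $y_1,\dots,y_s$ with mean $1$ is $\Gamma_s$. It is attained at
distinct numbers, one of which is $0$.
\end{lemma}

\begin{proof}
At a maximum, the $y_j$ are distinct. One of them is $0$, since
otherwise we could increase the product by translating and then
dilating them. Let $q(y)=\prod_j(y-y_j)$. By the method of Lagrange
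multipliers, $q''/q'$ takes the same value $\lambda$ at all non-zero
roots of $q$. So the polynomial $y(q''-\lambda q')$, of degree at most
$s$, vanishes at all roots of $q$, and thus
\[
 yq''-\lambda yq'+\lambda sq=0.
\]
The coefficient of $y^{s-1}$ in this equation shows that $\lambda=s-1$.
Therefore the numbers $(s-1)y_j$ are the zeros of the Laguerre
polynomial of degree $s$ with parameter $-1$.

For a parameter $a$, the product of the squared differences of the
zeros of that Laguerre polynomial is $\prod_{k=1}^sk^k(k+a)^{k-1}$
\cite[Theorem 6.71]{Sz}. This is a polynomial identity in $a$. At
$a=-1$, it gives $s^s\prod_{k<s}k^{2k}$, and the result follows.
\end{proof}

Applying the lemma to the numbers $\max_kb_k-b_j$, whose mean is at
most $\nu$, we obtain, by homogeneity,
\begin{equation}\label{eq:Vmax}
 V\le\Gamma_s\,(\nu/|\alpha|)^g.
\end{equation}

\section{Products of linear forms}
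\label{sec:proofs}

For $|x|$ large, we write $\ell=\ell(x)=\log|x|/\log\log|x|$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Since $\alpha=1/m$, all the points $a_\ub$ and $a_\ub^*$ belong to
$\bZ^s$.

We start with the lower bound. Fix $\eta$ with $0<\eta<1$, and suppose
that there are points $x\in\bZ^s$ with $|x|\to\infty$ such that
\[
 |F(x)|\le\epsilon^s,
 \qquad\text{where}\qquad
 \epsilon^s=\frac{\eta}{m^g\,\Gamma_s\,\ell^{g}}.
\]
We apply Proposition \ref{prop:key} to each of them. As
$\log(X/\epsilon)\sim\log|x|$, the estimate \eqref{eq:nu} gives
$\nu\le(1+o(1))\ell$ and $N=O(\ell)$. By \eqref{eq:Vmax}, we thus have
\begin{equation}\label{eq:contra}
 \epsilon^sV\le\eta+o(1).
\end{equation}
On the other hand, $\epsilon$ is of order $\ell^{-(s-1)/2}$, so
$\epsilon N^{(s-2)/2}=O(\ell^{-1/2})$. The pairing in \eqref{eq:key3}
is a non-zero integer, hence
\begin{equation}\label{eq:one}
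 1\le(1+c/\sigma)\big(\epsilon V^{1/s}+o(1)\big).
\end{equation}
Since $\sigma\ge1$, this first shows that $V\gg\ell^g$. But $V$ is a
product of $g$ factors $m|b_j-b_k|$, each of which is $O(\ell)$. So
each of them is $\gg\ell$, and $\sigma\to\infty$. Then \eqref{eq:one}
gives $\epsilon^sV\ge1-o(1)$, which contradicts \eqref{eq:contra}.

For the upper bound, let $(y_j)_{j\in J}$ be an extremal family as in
Lemma \ref{lem:schur}. For each large integer $n$, choose $\ub\in\cB$
with $|b_j-ny_j|\le s$ for all $j$, and put $x=a_\ub$. Then
$\sigma\to\infty$ as $n\to\infty$. By Lemmas \ref{lem:hook} and
\ref{lem:arch}, we obtain
\[
 |F(x)|\sim\frac1V\sim\frac{1}{m^g\,\Gamma_s\,n^g}.
\]
These values are non-zero and tend to $0$, so $|x|\to\infty$.

It remains to bound $|x|$ from above. With $n_0=\min b_j$, we have
$|S|=\chi-n_0=n+O(1)$ and $N=O(n)$. The polynomial $P_\ub$ is obtained
from $z^{n_0}$ by applying, for each $k\in S$, the linear map
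$z^i\mapsto(i-k)z^i+z^{i+1}$. All the integers $i$ and $k$ involved lie
in $[n_0,n_0+N]$. So each of these maps multiplies the sum of the
absolute values of the coefficients by at most $N+1$. Therefore
$|x|\le(m(N+1))^{|S|}$, which gives $\log|x|\le(1+o(1))\,n\log n$ and
$\ell\le(1+o(1))\,n$. We conclude that
$|F(x)|\,\ell^g\le(1+o(1))/(m^g\Gamma_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume that $|F(x)|\le1$. We apply Proposition \ref{prop:key}
with $\epsilon=\max\{|F(x)|^{1/s},|x|^{-1}\}$. By \eqref{eq:nu}, we
have $N\le c\ell$. Let $D$ be the least positive integer such that
$Da^*_{\ub^I}\in\cO_K^s$. As the non-zero elements of $\cO_K$ have
absolute value at least $1$, the estimate \eqref{eq:key3} yields
\[
 1\le c\,D\,\epsilon\,\ell^{(s-1)/2}.
\]

The coordinates of $a^*_{\ub^I}$ are polynomials in $1/\alpha$ with
integer coefficients, of degree at most $N+s$. So $D\le e^{c\ell}$, and
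thus $\epsilon\ge e^{-\kappa\ell}$. If \eqref{eq:div} holds at all
ultrametric places, then parts (i) and (ii) of Lemma \ref{lem:ultra}
give $D\le c\ell^\kappa$ instead, because $|\alpha|_v\ge1$ for all but
finitely many $v$. In that case, $\epsilon\ge\ell^{-\kappa}$.

For $|x|$ large, both lower bounds exceed $|x|^{-1}$. So
$\epsilon=|F(x)|^{1/s}$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
For each $\ub\in\cB$, the coordinate of $a_\ub^*$ of index $\chi$ is
congruent to $1$ modulo $m$, and its other coordinates are divisible by
$m$. So $\langle a_\ub^*,x\rangle\equiv x_{-\chi}\pmod m$, and thus
$|\langle a^*_\ub,x\rangle|\ge\rho$. By \eqref{eq:key2}, we obtain
$\rho\le s\exp(m^{-s}/s)\,\epsilon$ for each $\epsilon>0$ with
$|F(x)|^{1/s}\le\epsilon\le X$. The result follows by letting
$\epsilon$ tend to $|F(x)|^{1/s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orbit}]
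By Theorem \ref{thm:exact}, the form $F$ takes arbitrarily small
non-zero values on $\bZ^s$. So the orbit is unbounded, by Mahler's
compactness criterion.

Suppose that it is dense. Let $A$ be the positive diagonal group, and
let $\Gamma(m)$ be the principal congruence subgroup of level $m$. The
preimage of the orbit in $\SL_s(\bR)/\Gamma(m)$ is a dense finite union
of $A$-orbits, which are permuted transitively by the covering group.
Their closures thus have positive measure. As $A$ acts ergodically by
Moore's theorem, each of these orbits is dense.

Consequently, $A\exp(C/m)\Gamma(m)$ is dense in $\SL_s(\bR)$, and it
contains matrices which map $(1,\dots,1)$ arbitrarily close to $0$.
This gives points $x\in\bZ^s$ with $x\equiv(1,\dots,1)\pmod m$ and
$|F(x)|$ arbitrarily small, which contradicts Theorem \ref{thm:cong}.
\end{proof}

\end{document}
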